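\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\nfix}{\mathsf{F}}
\newcommand{\nsum}{\mathsf{S}}

\title[Rational zeta functions]{Rational zeta functions for group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finitely generated groups for which every expansive action by automorphisms of a compact abelian group has a rational dynamical zeta function. They are the groups whose largest residually finite quotient is finite-by-$\Z$. Among finitely presented groups, the same condition characterizes those over which the Bowen--Lanford theorem holds for shifts of finite type. Individual actions obey no such restriction. We construct a two-dimensional shift of finite type with zeta function $1/(1-3z)$, so Lind's natural boundary conjecture fails for shifts of finite type with periodic points. We prove the conjecture for such shifts in two dimensions when the entropy is zero. We also find a residually finite group, not virtually cyclic, whose full shifts have rational zeta functions. These results answer two questions of Miles.
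\end{abstract}
\maketitle

\section{Introduction}

Rationality is the basic fact about the zeta function of a hyperbolic dynamical system. It was proved for shifts of finite type by Bowen and Lanford~\cite{BL}, and it also holds for expansive automorphisms of compact abelian groups. This article asks how much of it survives when $\Z$ is replaced by another group.

Let $G$ be a finitely generated group. Write $\mathcal{L}_G$ for its set of finite index subgroups, $[L]$ for the index of $L\in\mathcal{L}_G$, and $a_G(n)$ for the number of subgroups of index $n$. Suppose that $\alpha$ is a $G$-action in which each $L\in\mathcal{L}_G$ fixes a finite number $\nfix_\alpha(L)$ of points. Miles~\cite{Miles} defined
\[
\zeta_\alpha(z)=\exp\sum_{n\geq1}\frac{\nsum_\alpha(n)}{n}z^n,
\qquad
\nsum_\alpha(n)=\sum_{[L]=n}\nfix_\alpha(L),
\]
extending the definitions of Lind~\cite{Lind} for $\Z^d$ and of Kim, Lee and Park~\cite{KLP} for the infinite dihedral group. We write $\tau$ for the action on one point. The full shift on $A$ symbols then has zeta function $\zeta_\tau(Az)$.

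Miles found rational zeta functions for several direct products of $\Z$ with a finite group, and natural boundaries for full shifts over many polycyclic groups. He asked which groups have a rational zeta function for every expansive action by automorphisms of a compact abelian group, and whether such a group must be virtually cyclic~\cite[Sec.~5, Question~2]{Miles}. Finite orbits see only the quotient $G/R(G)$, where $R(G)$ is the intersection of all members of $\mathcal{L}_G$. Our first result answers the question in terms of this quotient, with no assumption on the structure or subgroup growth of $G$.

\begin{theorem}\label{classification}
The following are equivalent for a finitely generated group $G$.
\begin{enumerate}
\item $G/R(G)$ has a finite normal subgroup with quotient $\Z$.
\item Every expansive action of $G$ by automorphisms of a compact abelian group has a rational zeta function.
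\item Every closed shift-invariant subgroup of $(\F_2^j)^G$, $j\geq1$, has a rational zeta function.
\end{enumerate}
These conditions imply the following one, and are equivalent to it when $G$ is finitely presented.
\begin{enumerate}
\setcounter{enumi}{3}
\item Every shift of finite type over $G$ has a rational zeta function.
\end{enumerate}
\end{theorem}

The irrationality results in~\cite{Miles} rest on polynomial subgroup growth, which locates the circle of convergence. In general the full shift does not decide the matter, as the next theorem shows. It also answers~\cite[Sec.~5, Question~3]{Miles}.

\begin{theorem}\label{exotic}
There is a finitely generated residually finite group, not virtually cyclic, whose full shifts have rational zeta functions. Both rational and irrational zeta functions occur among its expansive actions by automorphisms of infinite compact abelian groups.
\end{theorem}

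For $\Z^d$-actions with $d\geq2$, Lind conjectured that $\zeta_\alpha$ is meromorphic in a disc, whose radius is given by the entropy or by a growth rate of periodic points, and that the boundary of this disc is a natural boundary~\cite[Sec.~7]{Lind}. Miles~\cite{Miles2} and Miles and Ward~\cite{MW} proved this for large classes of algebraic actions. For shifts of finite type over $\Z^2$, Ban, Hu, Lin and Lin~\cite{BHLL} expressed $\zeta_\alpha$ as an infinite product of rational functions. An aperiodic shift has $\zeta_\alpha=1$, so the conjecture is of interest only when there are finite orbits. Each finite orbit contributes a factor with a natural boundary, but it turns out that these boundaries can cancel completely.

\begin{theorem}\label{rational_sft}
For every $d\geq2$ and every sufficiently large integer $A$, there is a shift of finite type over $\Z^d$ with zeta function $(1-Az)^{-1}$. When $d=2$, this holds for every $A\geq3$.
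\end{theorem}

The value $A=2$ is impossible for any $\Z^2$-action, since $\nsum_\alpha(2)\geq3\,\nsum_\alpha(1)$. Positive entropy is also needed in two dimensions.

\begin{theorem}\label{zero_entropy}
Suppose that a shift of finite type over $\Z^2$ has zero entropy and at least one finite orbit. Then its zeta function is meromorphic in the unit disc and has the unit circle as a natural boundary.
\end{theorem}

Theorem~\ref{rational_sft} builds on the work of Jeandel and Vanier~\cite{JV}, who controlled periods by running Turing machines in boxes over an aperiodic background. The new difficulty is that a box of area $n$ must have exponentially many fillings, far more than its boundary can distinguish. Neighbouring boxes are therefore filled independently, which creates unwanted orbits of every size divisible by $n$. These have to be cancelled exactly, by a computation that fits inside the boxes.

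The paper is arranged as follows. Section~\ref{counting_section} counts subgroups using a homomorphism onto $\Z$. Section~\ref{classification_section} proves Theorem~\ref{classification}. The main step compares several actions to produce a linear recurrence sequence that vanishes at every prime. Theorem~\ref{exotic} is proved in Section~\ref{exotic_section}, and Theorems~\ref{rational_sft} and~\ref{zero_entropy} in Section~\ref{sft_section}. We end with some questions left open.

\section{Counting finite index subgroups}\label{counting_section}

The group $G$ acts on $\mathcal{A}^G$ by $(gx)(\gamma)=x(g^{-1}\gamma)$. If $\zeta_\alpha$ is rational, then $\nsum_\alpha(n)$ is a \emph{power sum}, that is, a finite linear combination of sequences $\lambda^n$ with $\lambda\in\mathbb{C}^\times$. As in~\cite{Miles}, define $b_G(n)\in\Q$ by either of the equivalent identities
\begin{equation}\label{euler}
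a_G(n)=\sum_{k\mid n}k\,b_G(k),\qquad
\zeta_\tau(z)=\prod_{n\geq1}(1-z^n)^{-b_G(n)}.
\end{equation}

\begin{lemma}\label{indicable}
If $\zeta_\tau$ is rational, then $G$ maps onto $\Z$.
\end{lemma}

\begin{proof}
For all large primes $p$, the Taylor coefficients of $\zeta_\tau$ are $p$-integral. By induction on $n$, so are the exponents $b_G(n)$. In particular $a_G(p)\equiv1\pmod p$. A non-normal subgroup of index $p$ has exactly $p$ conjugates, so some subgroup of index $p$ is normal. Hence the abelianization of $G$ is infinite.
\end{proof}

Suppose now that $\pi:G\to\Z$ is onto, with kernel $K$, and choose $t$ with $\pi(t)=1$. For $L\in\mathcal{L}_G$ put
\[
k(L)=[K:K\cap L],\qquad m(L)=[\Z:\pi(L)],
\]
so that $[L]=k(L)m(L)$. Let $\mathcal{C}_k$ be the set of $K$-conjugacy classes of subgroups $K\cap L$ with $k(L)=k$. Conjugation by $t$ permutes $\mathcal{C}_k$ in finite cycles. Let $N_k(m)$ be the number of classes fixed by $t^m$, and note that
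\begin{equation}\label{monotone}
N_k(m)\leq N_k(m')\quad\text{whenever }m\mid m'.
\end{equation}

\begin{lemma}\label{count}
Exactly $kN_k(m)$ subgroups $L$ have $k(L)=k$ and $m(L)=m$.
\end{lemma}

\begin{proof}
Such an $L$ is specified by $J=K\cap L$ together with a coset $Jg$, where $g\in Kt^m$ normalizes $J$. There is such a $g$ precisely when $t^m$ fixes the class of $J$. In that case there are $[N_K(J):J]$ cosets for each of the $[K:N_K(J)]$ members of the class.
\end{proof}

Comparing with~\eqref{euler}, we see that $b_G(n)$ is the total number of cycles of length $n/k$ in $\mathcal{C}_k$, summed over $k\mid n$. In particular it is an integer. This integrality is due to Gordon and Rodriguez-Villegas~\cite{GRV}. Since infinite finitely generated nilpotent groups map onto $\Z$, it already settles~\cite[Sec.~5, Question~1]{Miles}.

\section{Groups for which every zeta function is rational}\label{classification_section}

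We keep the notation $\pi,K,t$. Call $H\leq K$ \emph{dense} if $K\leq HN$ for every normal subgroup $N\in\mathcal{L}_G$. The first two lemmas provide a finitely generated dense subgroup.

\begin{lemma}\label{dense_algebraic}
If the closed shift-invariant subgroups of $\F_2^G$ have only countably many different zeta functions, then $K$ has a finitely generated dense subgroup.
\end{lemma}

\begin{proof}
Suppose not. Then there are finitely generated subgroups $H_1\leq H_2\leq\cdots$ of $K$, and subgroups $L_i\in\mathcal{L}_G$ that contain $H_i$ but not $H_{i+1}$. The closed invariant subgroups
\[
X_i=\{x\in\F_2^G:x(gh)=x(g)\text{ for all }g\in G,\ h\in H_i\}
\]
decrease, and the indicator function $x_i$ of $L_i$ lies in $X_i\setminus X_{i+1}$. The orbit of $x_i$ generates a finite subgroup $W_i\leq X_i$.

Choose $i_1<i_2<\cdots$ inductively so that the finite group $V_j=W_{i_1}+\dots+W_{i_{j-1}}$ satisfies $V_j\cap X_{i_j}=V_j\cap X_{i_j+1}$. Then
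\begin{equation}\label{independent}
x_{i_j}\notin V_j+X_{i_j+1}.
\end{equation}
Indeed, if $x_{i_j}=v+y$ with $v\in V_j$ and $y\in X_{i_j+1}$, then $v\in V_j\cap X_{i_j}$, which forces $x_{i_j}\in X_{i_j+1}$.

For $I\subset\mathbb{N}$, let $Y_I$ be the closure of $\sum_{j\in I}W_{i_j}$. If $j\notin I$, then $Y_I$ lies in the closed group on the right of~\eqref{independent}. So when $I\subsetneq I'$, the system $Y_{I'}$ contains $Y_I$ and at least one further finite orbit, and the two zeta functions differ. Since $\mathbb{N}$ has an uncountable chain of subsets, this is a contradiction.
\end{proof}

The next lemma uses a standard way of finding free quotients; compare Lubotzky~\cite{Lub}.

\begin{lemma}\label{dense_fp}
If $G$ is finitely presented and $a_G(n)$ grows at most exponentially, then $K$ has a finitely generated dense subgroup.
\end{lemma}

\begin{proof}
By a theorem of Bieri and Strebel~\cite{BS}, $G$ is an HNN extension with stable letter $t$, base $B\leq K$, and finitely generated associated subgroups $H$ and $tHt^{-1}$. Let $\phi:G\to Q$ be a finite quotient. The quotient of the Bass--Serre tree by $\ker\phi$ has $[Q:\phi(B)]$ vertices and $[Q:\phi(H)]$ edges.

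If $\phi(H)\neq\phi(B)$, there are at least twice as many edges as vertices. Then $\ker\phi$ maps onto a free group of rank two, so $a_G(n|Q|)\geq n!$ for all $n$, contrary to hypothesis. Hence $\phi(H)=\phi(B)\geq\phi(tHt^{-1})$, and $\phi(t)$ normalizes $\phi(H)$. Since $K$ is generated by the groups $t^iBt^{-i}$, it follows that $\phi(K)=\phi(H)$.
\end{proof}

We use two forms of the Skolem--Mahler--Lech theorem~\cite[Ch.~2]{EPSW}. The zero set of a power sum is eventually periodic. A non-zero power sum has only finitely many zeros if no ratio of two distinct bases is a root of unity.

\begin{proposition}\label{key}
Let $H\leq K$ be finitely generated and dense. Suppose that for every $j\geq0$ the shift
\[
Z_j=\{x\in(\F_2^j)^G:x(gh)=x(g)\text{ for all }g\in G,\ h\in H\}
\]
has a rational zeta function. Then $R(G)$ has finite index in $K$.
\end{proposition}

\begin{proof}
We first check that each $\mathcal{C}_k$ is finite. If $N\leq L$ is normal of finite index in $G$, then $K=H(K\cap N)$, so $K\cap L=(H\cap L)(K\cap N)$. Using one $N$ for two given subgroups, we see that $H\cap L$ determines $K\cap L$. Moreover $[H:H\cap L]\leq k(L)$, and $H$ has finitely many subgroups of each index.

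A point of $Z_j$ with finite orbit is constant on the left cosets of some $HN$, and hence on the cosets of $K$. Thus $L$ fixes exactly $2^{jm(L)}$ points of $Z_j$. By Lemma~\ref{count} and the hypothesis,
\begin{equation}\label{weighted}
n\longmapsto\sum_{km=n}kN_k(m)\varphi(m)
\end{equation}
is a power sum whenever $\varphi(m)$ is a polynomial in $2^m$.

In particular, $a_G(n)$ is a power sum. Choose $e\geq1$ divisible by the order of every root of unity that is a ratio of two numbers among $1$ and its bases. Then $n\mapsto a_G(en)$ is either constant or takes each value only finitely often. Put
\[
\varphi(m)=\prod_{r\mid e}(2^m-2^r)^2,\qquad
U(n)=\sum_{\substack{km=en\\ k\nmid e}}kN_k(m)\varphi(m).
\]
Each $N_k$ is periodic, so each omitted term, with $k\mid e$, is a power sum in $n$. By~\eqref{weighted}, $U$ is a power sum. Its terms are non-negative, and $\varphi(m)=0$ exactly when $m\mid e$.

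Let $\ell$ be prime. If $km=e\ell$ and $k\nmid e$, then $\ell\mid k$, and so $m\mid e$. Therefore $U(\ell)=0$. Let $q$ be an eventual period of the zero set of $U$. There are infinitely many primes congruent to $1$ modulo $q$, so $U(n)=0$ for all large $n\equiv1\pmod q$.

Now take any $n\equiv1\pmod q$, and suppose that $km=en$ with $k\nmid e$. For large $n'\equiv1\pmod q$ we have $U(nn')=0$ and $\varphi(mn')>0$. Hence $N_k(mn')=0$, and $N_k(m)=0$ by~\eqref{monotone}. Consequently
\[
a_G(en)\leq\sum_{k\mid e}k|\mathcal{C}_k|\qquad\text{for all }n\equiv1\pmod q.
\]
By the choice of $e$, the sequence $a_G(en)$ is equal to a constant $C$.

Given $k_0$, choose $n$ so that, for every $k\leq k_0$, we have $k\mid en$ and $t^{en/k}$ acts trivially on $\mathcal{C}_k$. Lemma~\ref{count} gives $\sum_{k\leq k_0}k|\mathcal{C}_k|\leq C$. So there are only finitely many subgroups $K\cap L$ altogether. Their intersection is $R(G)$, since $R(G)\leq K$.
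\end{proof}

For the converse we need a trace formula.

\begin{lemma}\label{trace}
Suppose that $K$ is finite. Let $X$ be a shift of finite type over $G$, or a compact abelian group on which $G$ acts expansively by automorphisms. Let $J\leq K$ and $\Gamma=N_G(J)$. Then there are finite-dimensional complex representations $V_+,V_-$ of the monoid $\{g\in\Gamma:\pi(g)\geq0\}$ such that
\[
|\fix(J)\cap\fix(g)|=\tr(g|V_+)-\tr(g|V_-)\qquad(g\in\Gamma,\ \pi(g)>0).
\]
For a shift of finite type one may take $V_-=0$.
\end{lemma}

\begin{proof}
Let $X$ be a shift of finite type. For some $w\geq1$, it is defined by a $G$-invariant collection of legal patterns on the windows $\pi^{-1}[i,i+w]$, $i\in\Z$. Let $\omega,\omega'$ range over the $J$-invariant patterns on $\pi^{-1}[0,w)$. For $g\in\Gamma$ with $\pi(g)=m\geq0$, let $T_g(\omega,\omega')$ count the $J$-invariant patterns on $\pi^{-1}[0,m+w)$ that extend both $\omega$ and $g\omega'$ and are legal on the windows with $0\leq i<m$. Concatenation gives $T_gT_h=T_{gh}$, and $T_1$ is the identity. When $m>0$, the patterns counted by $\tr T_g$ extend uniquely to the points of $\fix(J)\cap\fix(g)$.

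In the algebraic case, let $M$ be the dual of $\fix(J)$. We must compute $|M/(g-1)M|$. Choose a central element $u\in G$ with $\pi(u)>0$. It generates a subgroup of finite index, so it acts expansively. Hence $M$ is a finitely generated $\Z[u^{\pm1}]$-module, $M\otimes\Q$ is finite-dimensional, and $u$ has no eigenvalue of modulus one on it~\cite[Th.~6.5]{Sch}. For each $g$ with $\pi(g)>0$ there are $a,b>0$ with $g^a=u^b$.

Let $M_0$ be the largest finite submodule of $M$. Let the product of primes $p_1\cdots p_s$ annihilate the $\Z$-torsion of $M/M_0$, and filter that torsion by the kernels of $p_1\cdots p_i$. This gives a $\Gamma$-invariant filtration of $M$ with three kinds of quotient.

The first is $M_0$. Here $|M_0/(g-1)M_0|$ is the number of elements fixed by $g$, which is a permutation character.

A quotient of the second kind is killed by some $p=p_i$, and embeds in $M/M_0$ under multiplication by $p_1\cdots p_{i-1}$. It has no non-zero finite submodule, so it is free over $\F_p[u^{\pm1}]$, of rank $r$ say. It is then free of rank $r\pi(g)/\pi(u)$ over $\F_p[g^{\pm1}]$. So $g-1$ is injective with cokernel of order $p^{r\pi(g)/\pi(u)}$, which is a one-dimensional character.

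The last quotient $M'$ is $\Z$-torsion-free, and $g-1$ is injective on it. Having no non-zero finite submodule, $M'$ has projective dimension at most one over $\Z[g^{\pm1}]$. It is therefore presented by a square matrix. Up to a unit, the determinant of this matrix is the primitive integer multiple of the characteristic polynomial of $g$ on $V=M'\otimes\mathbb{R}$. By Gauss's lemma,
\[
|M'/(g-1)M'|=|\det(1-g|V)|\prod_{p}\prod_{\lambda}\max(1,|\lambda|_p),
\]
where $\lambda$ runs over the eigenvalues of $g$ in $\overline{\Q}_p$. Since $g^a=u^b$, the double product is $c^{\pi(g)}$ for a constant $c>0$. The expanding subspace $V^u$ of $u$ is $\Gamma$-invariant, and it is also the expanding subspace of $g$. So $\det(1-g|V)$ has the same sign as $(-1)^{\dim V^u}\det(g|V^u)$. As $\det(1-g|V)=\sum_i(-1)^i\tr(g|\bigwedge^iV)$, the displayed quantity is a difference of characters.

Since $g-1$ is injective on every quotient after the first, the snake lemma shows that $|M/(g-1)M|$ is the product of these contributions. It is therefore a difference of characters.
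\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Clearly (2) implies (3). Assume (3), or assume (4) with $G$ finitely presented. Then $\zeta_\tau$ is rational, and Lemma~\ref{indicable} provides $\pi$. There are only countably many rational functions with rational Taylor coefficients, so Lemma~\ref{dense_algebraic} or Lemma~\ref{dense_fp} provides a finitely generated dense $H\leq K$. Each $Z_j$ is a closed invariant subgroup, and it is of finite type because $H$ is finitely generated. Proposition~\ref{key} now gives (1).

Assume (1). All finite orbits lie in $\fix(R(G))$, which is a system of the same kind over $G/R(G)$. So we may suppose that $K$ is finite. Fix $J\leq K$, put $\Gamma=N_G(J)$, and choose $s\in\Gamma$ such that $r=\pi(s)>0$ generates $\pi(\Gamma)$. Let $T_\pm$ be the restriction of $s$ to the $(K\cap\Gamma)$-invariant vectors of $V_\pm$. Averaging the formula of Lemma~\ref{trace} over $(K\cap\Gamma)s^j$ gives
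\begin{equation}\label{averaged}
\sum_{K\cap L=J,\ m(L)=rj}\nfix_\alpha(L)=[K\cap\Gamma:J]\,(\tr T_+^j-\tr T_-^j).
\end{equation}
These subgroups have index $rjk$, where $k=[K:J]$, and $J$ has $r[K:K\cap\Gamma]$ conjugates in $G$. So the conjugacy class of $J$ contributes the factor
\[
\det(I-z^{rk}T_-)/\det(I-z^{rk}T_+)
\]
to $\zeta_\alpha$. There are finitely many classes, so (2) and (4) hold.
\end{proof}

\section{Full shifts with a rational zeta function}\label{exotic_section}

Products of alternating groups were used by Pyber~\cite{Pyb2} to prescribe the rate of subgroup growth. We use them to prescribe subgroup counts exactly. Kassabov and Nikolov~\cite{KN} proved that
\[
P=\prod_{k\geq5}\alt(k)^{f(k)}
\]
is the profinite completion of a finitely generated residually finite group, provided that $f(k)$ is bounded by a fixed power of $|\alt(k)|$. We need two further facts about permutation groups. For $k\geq9$, the only non-trivial transitive action of $\alt(k)$ on fewer than $\binom k2$ points is the natural one~\cite[Th.~5.2A]{DM}. There is a constant $C>1$ such that the symmetric group of degree $m$ has at most $C^{m^2}$ subgroups~\cite{Pyb}.

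\begin{lemma}\label{degrees}
Suppose that $\alt(k_1)\times\dots\times\alt(k_s)$, with all $k_i\geq5$, acts transitively on $n$ points and that no factor acts trivially. Then $k_1\cdots k_s\leq n^2$.
\end{lemma}

\begin{proof}
The orbits of the first factor have a common size $n_1\geq k_1$. Let $D$ be the product of those other factors that preserve each of these orbits. An element of $D$ that fixes a point fixes its whole $\alt(k_1)$-orbit. A point stabilizer in $D$ is therefore normal in $D$, so it is a product of factors. It is then normal in the whole transitive group, so it acts trivially and is trivial. Thus $|D|\leq n_1$, and the degrees of the factors of $D$ have product at most $n_1$. Apply induction to the action of the remaining factors on the $n/n_1$ orbits.
\end{proof}

Let $M(n)=\frac1n\sum_{k\mid n}\mu(n/k)A^k$, so that $M(n)\sim A^n/n$ and
\begin{equation}\label{necklace}
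\prod_{n\geq1}(1-z^n)^{-M(n)}=(1-Az)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{exotic}]
Fix an integer $A>C^{169}$ and then a large $n_0$. Put $f(k)=0$ for $k<n_0$. Let $c(n)$ be the number of isomorphism classes of continuous transitive $P$-sets of size $n$, so $c(1)=1$ and $c(n)=0$ for $1<n<n_0$. We choose $f(n)\in[1,A^n]$ inductively so that $c(n)=M(n)$ for all $n\geq n_0$.

Factors of degree greater than $n$ act trivially on $n$ points. If a factor of degree $n$ acts non-trivially, then it acts naturally and all other factors act trivially. Hence $c(n)=f(n)+e(n)$, where $e(n)$ counts the transitive actions of the factors already chosen. We bound $e(n)$ in two cases.

Suppose that a factor of degree $k$, with $2\sqrt n<k<n$, acts non-trivially. Since $\binom k2>n$, all its orbits are natural. Each contains exactly one point fixed by $\alt(k-1)$, and the other factors permute these points. So the $P$-set is the product of the natural set and a transitive set of size $n/k$. There are at most $nA^{n/2+2}$ possibilities.

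Otherwise, the factors acting non-trivially have degrees $k_i\leq2\sqrt n$. By Lemma~\ref{degrees} there are at most $\log_2n$ of them, and at most six have degree greater than $n^{1/3}$. So $\sum k_i\leq13\sqrt n$. These factors can be chosen in at most $(2A)^{13\sqrt n}$ ways, and their product has at most $C^{169n}$ subgroups.

If $n_0$ is large enough, then
\[
e(n)\leq nA^{n/2+2}+(2A)^{13\sqrt n}C^{169n}<M(n),
\]
and we set $f(n)=M(n)-e(n)$.

Let $K$ be a finitely generated residually finite group with profinite completion $P$, and put $G=K\times\Z$. As $K$ is infinite, $G$ is not virtually cyclic. Here $t$ acts trivially on every $\mathcal{C}_k$, so $b_G(n)=c(n)$. By~\eqref{euler} and~\eqref{necklace}, $\zeta_\tau$ is rational, and hence so is the zeta function of every full shift. On the other hand, Theorem~\ref{classification} gives an expansive algebraic action $\alpha$ with $\zeta_\alpha$ irrational. Its product with $\F_2^G$ is an expansive action on an infinite compact abelian group, with zeta function $\zeta_\alpha(2z)$.
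\end{proof}

\section{Shifts of finite type in higher dimensions}\label{sft_section}

We begin with the positive result. The decomposition used in its proof is a variant of the product formula in~\cite{BHLL}.

\begin{proof}[Proof of Theorem~\ref{zero_entropy}]
Let $\alpha$ denote the action. For non-zero $v\in\Z^2$, let $\mathcal{L}_v$ consist of the finite index subgroups with $L\cap\Q v=\Z v$. The set $\fix(v)$ is a shift of finite type over $\Z^2/\Z v$. Formula~\eqref{averaged}, with $J$ trivial and $V_-=0$, shows that $\mathcal{L}_v$ contributes a factor $1/D_v(z)$ to $\zeta_\alpha$, where $D_v$ is a polynomial. Taking one $v$ from each pair $\pm v$, write
\[
\zeta_r(z)=\zeta_\alpha(z)\prod_{0<\|v\|_\infty<r}D_v(z)=\exp\sum_{n\geq1}\frac{s_r(n)}{n}z^n.
\]
A subgroup of large index cannot contain two independent vectors of norm less than $r$. So for large $n$, the number $s_r(n)$ is the sum of $\nfix_\alpha(L)$ over the $L$ of index $n$ that contain no non-zero vector of norm less than $r$.

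For such an $L$, the translates of an $r\times r$ square embed in $\Z^2/L$ and cover each point $r^2$ times. Let $W_r$ be the number of $r\times r$ patterns occurring in the shift. Shearer's inequality~\cite{CGFS} gives $\nfix_\alpha(L)\leq W_r^{n/r^2}$. Hence $\zeta_r$ is holomorphic for $|z|<W_r^{-1/r^2}$. These radii tend to $1$ because the entropy is zero, so $\zeta_\alpha$ is meromorphic in the unit disc.

Suppose that it continues meromorphically across an arc. Then $\zeta_\alpha(1/z)$ is holomorphic outside a compact set consisting of the closed unit disc with a neighbourhood of one boundary point removed, together with countably many poles. This set has connected complement and logarithmic capacity less than one. The Taylor coefficients of $\zeta_\alpha$ are integers, by the product formula over finite orbits~\cite[Th.~1.1]{Miles}. By P\'olya's theorem~\cite{Pol}, an integer power series with such a continuation is rational.

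So $\zeta_\alpha$ has finitely many poles. They include all poles of $\zeta_r$, so for large $r$ the rational function $\zeta_r$ has no pole in the unit disc. Since $s_r(n)\geq0$ for large $n$, Pringsheim's theorem shows that the series for $\log\zeta_r$ converges in the unit disc. Thus $\zeta_r$ has no zeros there either, and $s_r(n)$ is bounded.

Finally, let $\Lambda$ be the stabilizer of a point with finite orbit. For a large prime $\ell$, it has $\ell+1$ subgroups of index $\ell$, and each non-zero vector of norm less than $r$ lies in at most one of them. So $s_r([\Lambda]\ell)\to\infty$, a contradiction.
\end{proof}

We turn to Theorem~\ref{rational_sft}. Suppose that $Y$ is a shift of finite type over $\Z^2$ in which some symbols are \emph{marked}. Say that a finite orbit has \emph{type} $(n,p)$ if it has size $n$ and has $p$ marked cells in each fundamental domain. Let $u(n,p)$ be the number of such orbits. Extend $Y$ to $\Z^d$ by making it constant in the remaining directions, and then replace each marked symbol by $A$ freely interchangeable copies. The result is a shift of finite type $\alpha$.

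Consider an orbit of type $(n,p)$, and a subgroup $L$ of index $m$ in its stabilizer. There are $nA^{pm}$ points above this orbit that are fixed by $L$. So $\zeta_\alpha(z)=(1-Az)^{-1}$ precisely when
\begin{equation}\label{target}
\sum_{nm=N}n\,a_{\Z^d}(m)\sum_pu(n,p)A^{pm}=A^N\qquad(N\geq1).
\end{equation}

Thus the numbers $u(N,p)$ serve as digits for an integer of size about $A^N/N$. There is no room in a box of area $N$ to compute its ordinary base $A$ digits. We use fewer and larger digits, placed at positions compatible with the maps $p\mapsto pm$ in~\eqref{target}. All machines below are deterministic one-tape Turing machines, and all integers are written in binary.

\begin{lemma}\label{digits}
Let $A\geq4^{d+1}$, or let $d=2$ and $A\geq3$. There are $\delta\in(0,\frac14)$ and integers $u(n,p)\geq0$, for $0\leq p<n$, that satisfy~\eqref{target} and can be computed in two stages as follows. A machine $\mathcal{M}_1$ with input $(n,p)$ halts in time $n^{1-\delta+o(1)}$, using space $n^{o(1)}$. A machine $\mathcal{M}_2$ then computes $u(n,p)$ from the output of $\mathcal{M}_1$ in time $O(n^{1/5})$.
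\end{lemma}

\begin{proof}
Let $\delta$ be the reciprocal of a large integer. Choose an integer $\kappa$ with $2^{-\delta}\kappa<\kappa-1$. Then choose an integer $\gamma$ so large that $g(x)=\lceil\gamma x^\delta\rceil$ satisfies
\begin{equation}\label{room}
N^{d+1}A^{\kappa g(N/2)}\leq B_N:=A^{(\kappa-1)g(N)}\qquad(N\geq1).
\end{equation}
Note that $g(nm)\leq mg(n)$. Call $N$ \emph{small} if $N\leq\kappa g(N)$, and \emph{large} otherwise. There are finitely many small numbers, and their divisors are small. Put
\[
E_N=\{0\}\cup\bigl\{N-\tfrac Nn\,jg(n):n\mid N,\ j\geq\kappa,\ jg(n)<n\bigr\}.
\]
Then $mE_n\subset E_{nm}$ and $|E_N|\leq N^{1-\delta+o(1)}$. If $N$ is large, the greatest element of $E_N$ is $N-\kappa g(N)$, and consecutive elements differ by at most $g(N)$.

We construct $u(N,\cdot)$ by induction, with support in $E_N$ and with
\begin{equation}\label{digit_bound}
0\leq u(N,p)\leq A^{\kappa g(N)}.
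\end{equation}
Define
\[
e(N,p)=\sum_{\substack{nm=N,\ m>1\\ m\mid p}}n\,a_{\Z^d}(m)\,u(n,p/m).
\]
This vanishes unless $p\in E_N$. Since $a_{\Z^d}(m)\leq m^d$, it is at most $B_N$ by~\eqref{room}. Equation~\eqref{target} at $N$ reads
\begin{equation}\label{needed}
\sum_pu(N,p)A^p=w,\qquad\text{where }w=\frac1N\Bigl(A^N-\sum_pe(N,p)A^p\Bigr).
\end{equation}
The number $w$ is an integer. Indeed, the function $\zeta_\tau$ for $\Z^d$ has integer coefficients, and by induction
\[
(1-Az)\prod_{n<N}\prod_p\zeta_\tau(A^pz^n)^{u(n,p)}=1-wz^N+\cdots.
\]

If $N$ is small, put $u(N,0)=w$. Then $Nw\leq A^N\leq A^{\kappa g(N)}$, and it remains to see that $w\geq0$. For $A\geq4^{d+1}$ this follows from $e(N,0)\leq N^{d+1}A^{N/2}\leq A^N$. For $d=2$, the number $a_{\Z^2}(m)$ is the sum of the divisors of $m$, and inversion gives $w=\sum_{n\mid N}\mu(N/n)M(n)$. For $N=1,2,3$ the values are $A$, $A(A-3)/2$ and $A(A^2-4)/3$. For $N\geq4$ and $A\geq3$ we have $Nw\geq A^N-\frac32(N+1)A^{N/2}\geq0$.

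If $N$ is large, list $E_N$ as $p_1>\dots>p_s=0$ and put $p_0=N$. Define
\begin{equation}\label{division}
N\,u(N,p_j)=r_{j-1}A^{p_{j-1}-p_j}-e(N,p_j)-r_j\qquad(1\leq j\leq s).
\end{equation}
Here $r_0=1$ and $r_s=0$, while for $0<j<s$ we take $r_j$ to be the unique integer in $[B_N,B_N+N)$ that makes the right side divisible by $N$. Multiplying by $A^{p_j}$ and summing gives~\eqref{needed}. As $w$ is an integer, so is the last digit $u(N,0)$. The first term on the right of~\eqref{division} lies between $3B_N$ and $2A^{\kappa g(N)}$. The two terms subtracted from it are at most $B_N$ and $2B_N$. This proves~\eqref{digit_bound}.

It remains to compute $u(N,p)$. The values for small $N$ are stored in a table. The machine $\mathcal{M}_1$ factors $N$ by trial division and lists its $N^{o(1)}$ divisors. If $p\notin E_N$, the answer is zero. Otherwise it lets $q$ descend through $E_N$ until $q=p$. At each $q$ it treats, in increasing order, the divisors $n$ of $N$ with $qn/N\in E_n$. For each large such $n$ it performs the step of~\eqref{division} for $n$ at the position $qn/N$. Since $(N/n)E_n\subset E_N$, no step is missed. For each $n$ it retains only the last two positions and the corresponding numbers $r_j-B_n$, the cases $j=0,s$ being indicated by flags.

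The quantity $e(n,qn/N)$ is an explicit combination of the numbers $u(n',qn'/N)$ for proper divisors $n'$ of $n$. These belong to the same value of $q$. Let $\Omega(n)$ count prime factors with multiplicity. It suffices to compute $u(n,qn/N)$ modulo $N^{\Omega(N)-\Omega(n)}$, because the residues already found determine $e(n,qn/N)$ modulo one further power of $N$. That is enough both to find $r_j-B_n$ and to divide by $n$. Powers of $A$ are computed by repeated squaring. Each value of $q$ therefore costs time and space $N^{o(1)}$, which gives the bounds for $\mathcal{M}_1$.

When $q=p$, the retained data determine all the numbers $u(n,pn/N)$ exactly, through~\eqref{division}. The machine $\mathcal{M}_2$ finds them by $N^{o(1)}$ arithmetic operations on integers with $O(N^\delta)$ digits. For small $\delta$ this takes time $O(N^{1/5})$.
\end{proof}

For the aperiodic background we use Ammann's set $\mathcal{T}$ of Wang tiles, in the form given by Labb\'e~\cite[Secs.~1 and~2]{Lab}. It admits no periodic tiling, and each tile is determined by its west and south colours. It also admits a tiling given by explicit floor functions over $\Q(\sqrt5)$, so that the tile at any position is computable in time polynomial in the number of digits of the coordinates. We fix this \emph{reference tiling}.

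\begin{proposition}\label{realization}
Let $u(n,p)\geq0$, for $0\leq p<n$, be integers that are computable as in Lemma~\ref{digits}. Then some shift of finite type $Y$ over $\Z^2$ has exactly $u(n,p)$ orbits of each type $(n,p)$, and no other finite orbits.
\end{proposition}

\begin{proof}
We produce one orbit for each triple $(n,p,i)$ with $0\leq i<u(n,p)$. Write
\[
a=\lfloor n^{1/4}\rfloor,\qquad n=ab+c,\qquad0\leq c<a.
\]
The fundamental domain will be a box of width $a$ and height $b$, together with $c$ cells lying above its first $c$ columns.

\emph{Boxes.} Each cell is either a \emph{spacer} or a \emph{box cell}. A box cell records which of its four edges are \emph{walls}. Across an edge that is not a wall there must be a box cell that also records it as not a wall. The two cells must agree about the walls in the two perpendicular directions. These rules partition the box cells into rectangles, possibly infinite, called \emph{boxes}. Walls and the edges of spacers carry \emph{outer colours}, which must match. Each box has the following layers, all enforced by local rules.

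\begin{enumerate}
\item The \emph{record} is constant along columns. It is a word with finitely many tracks, whose length is the width of the box.

\item Each row holds a binary numeral, one digit per cell. The numeral is zero in the bottom row and increases by one from each row to the next, with overflow forbidden. In the top row it must equal a track of the record. A finite automaton compares the numeral of each row with a second track, and the result is copied along the row. A cell is marked if the numeral is smaller, or if it is equal and a third track flags that column.

\item Some rows, including the bottom row, are flagged as \emph{initial}. They cut the box into \emph{bands}. Each cell holds a bit, which is $1$ throughout an initial row. In any other row it is $0$ at the left wall, and elsewhere equals the bit of the south-west neighbour. Every cell at the right wall has bit $1$. In a row directly below an initial row of the same box, all other cells have bit $0$. A flag passed up the columns distinguishes the bottom band and forbids the top row from lying in it.

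In a box of finite width, the bands are therefore squares, except that the last may be truncated. The leftmost $1$ in each row lies on the diagonal of the square. We copy the record symbol found there along the row, so that row $j$ of each band knows symbol $j$ of the record.

\item Each band is tiled by $\mathcal{T}$. The colours on its bottom and left sides are read from two tracks of the record. There is no constraint between different bands.

\item Separators in the record cut the columns into \emph{strips}. In each strip, successive rows are successive configurations of $\mathcal{M}_1$, which idles after halting. The bottom and top rows of this layer must equal two tracks of the record.

\item A further machine, the \emph{checker}, starts at the bottom left corner with the record as input. It runs for one step per row, stays inside the box, and must have accepted by the top row.
\end{enumerate}
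A finite box is determined by its record.

\emph{Outer colours.} These are read from further tracks of the record, using layer (3) for the side walls. Encode $(n,p,i)$ as a \emph{name} $\nu$, padded to length $a-1$, whose first and last letters are special symbols used nowhere else. Let $\nu\square$ denote $\nu$ followed by one filler letter. The prescribed colours are as follows.
\begin{itemize}
\item The left wall, read upwards, shows a blank, then $\nu$, then blanks.
\item The right wall, read upwards, shows $\nu$, then blanks.
\item The bottom wall shows $\nu\square$.
\item The top wall shows primed copies of the last $c$ letters of $\nu\square$, followed by the first $a-c$ letters of $\nu\square$.
\end{itemize}
A spacer has blank sides, a primed letter on its south edge, and the same letter unprimed on its north edge. Each primed letter also carries a bit that decides whether the spacer is marked.

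\emph{The checker.} It reads a triple $(n,p,i)$ with $0\leq p<n$ from the name. It accepts exactly when the record is in a fixed standard format and the following hold.
\begin{itemize}
\item The width is $a$, the top numeral is $b-1$, and the outer colours are as prescribed.
\item The marking instructions select the first $p$ of the $n$ cells, counted row by row from the bottom with the spacers last.
\item The colours for $\mathcal{T}$ are those on the bottom and left sides of the square $[0,a)^2$ in the reference tiling.
\item There are $\lfloor a/s\rfloor$ strips of width $s=\lceil n^{\delta/2}\rceil$, any remaining columns being unused. The first strip starts $\mathcal{M}_1$ on $(n,p)$. Each later strip starts with the final configuration of the strip before it.
\item The last strip ends in a halting configuration, from which $\mathcal{M}_2$ computes a number greater than $i$.
\end{itemize}
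In an accepted box the strips together contain the true computation of $\mathcal{M}_1$. So every finite box belongs to a triple with $i<u(n,p)$, and each triple has at most one box.

For large $n$, each such triple does have a box. The name fits because $i$ has $O(n^{1/5})$ digits. The strips are wide enough for $\mathcal{M}_1$, and together they allow $(b-1)\lfloor a/s\rfloor\sim n^{1-\delta/2}$ steps. The checker works in the $a$ available cells and needs $O(a^2)$ steps, whereas $b\geq a^3$.

\emph{Periodic points.} Consider a configuration with finite orbit. Spacers cannot be stacked, so there is a box. By periodicity, each box is a product of two intervals, each of which is finite or all of $\Z$. Layer (2) excludes finite width with infinite height. In a box of infinite width, all bits above an initial row are $1$, so there cannot be a second initial row above it. Such a box cannot have finite height, as it would need two bands. It is therefore the whole plane, and by periodicity it has no initial row. Layer (4) then gives a periodic tiling by $\mathcal{T}$, which is impossible. Hence all boxes are finite.

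Take a box with name $\nu$ and bottom left corner at the origin. Its right wall forces a box with the same name at $(a,-1)$. The primed letters force $c$ spacers on top of each of these two boxes. The horizontal edges from $(c,b)$ to $(a+c,b)$ now show $\nu\square$, which forces a box with the same name at $(c,b)$.

The set of positions of this box is thus closed under adding $(a,-1)$ and $(c,b)$. By periodicity it is invariant under the lattice $\Lambda$ they generate. Now $\Lambda$ is the kernel of $(x,y)\mapsto x+ay\pmod n$, so the box and its spacers form a fundamental domain for $\Lambda$. The configuration is therefore determined up to translation by the triple.

Conversely, the $\Lambda$-translates of a box and its spacers have matching outer colours, so they form a legal configuration. Its stabilizer is exactly $\Lambda$, because the bottom left corners of its boxes form a single coset. Its orbit has type $(n,p)$.

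Finitely many triples may have no box. For these, adjoin a disjoint finite system, on new symbols, consisting of one orbit of the required type for each. The union is still of finite type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational_sft}]
Apply Proposition~\ref{realization} to the numbers given by Lemma~\ref{digits}. The resulting shift $Y$ satisfies~\eqref{target}, so the shift of finite type $\alpha$ built from it has $\nsum_\alpha(N)=A^N$ for every $N$.
\end{proof}

\section{Concluding Questions}

\begin{enumerate}
\item Is condition (4) of Theorem~\ref{classification} equivalent to the others for every finitely generated group? Lemma~\ref{dense_algebraic} uses uncountably many systems, while there are only countably many shifts of finite type.
\item Can the group in Theorem~\ref{exotic} be finitely presented, or linear?
\item The shifts in Theorem~\ref{rational_sft} are not constructed to have any mixing property. Must the zeta function of a non-empty strongly irreducible shift of finite type over $\Z^2$ have a natural boundary? Our results also leave undecided Lind's conjecture for algebraic actions.
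\end{enumerate}

\end{document}
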